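\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\scri}{\mathfrak{I}^{+}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Characteristic Data for the Eikonal Equation beyond Caustics: the Kerr--Newman Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The characteristic problem for the eikonal equation is solved globally in the Kerr--Newman space-time, for all spins and charges up to extremality. We first find a necessary and sufficient condition, in terms of Carter's integrals, for two events to be causally related. It yields an explicit min-max formula for the earliest sheet of every light cone cut of null infinity, and hence the unique weak solution with given increasing data. The relation of Newman and Perez between Cauchy and characteristic data survives the formation of caustics as a Legendre--Fenchel transformation.
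\end{abstract}

\section{Introduction}

Light fronts in a space-time are the level surfaces of solutions of the eikonal equation
\begin{equation}
g^{ab}\partial_aS\,\partial_bS=0. \label{eik}
\end{equation}
Such a front is ruled by null geodesics, or rays. It is singular at caustics, where neighboring rays focus, and at creases, where different rays meet.

Newman and Perez \cite{NP} solved Eq.(\ref{eik}) with data $L(u,\zeta)$ on future null infinity $\scri$, where $u$ is retarded time and $\zeta\in S^2$. Their solution is the envelope of the functions $L(Z(x,\zeta),\zeta)$, with $Z(x,\cdot)$ the light cone cut of the event $x$. They also showed that $L$ and the Cauchy data are related by a Legendre transformation. In flat space $Z$ is explicit. In curved space they assume that a smooth $Z$ is given; see also \cite{FNS}. This assumption fails globally when light cones focus, as they do around a black hole \cite{RB}, and the envelope is in any case not single-valued past caustics.

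For a rotating black hole the individual rays are known \cite{Carter}, as are some special solutions of Eq.(\ref{eik}) \cite{PI,AM}. The difficulty is to decide which of infinitely many rays arrives first. In the Schwarzschild case the cuts were computed in \cite{JKN}, and He and Rideout \cite{HR} used spherical symmetry to determine the causal relation, leaving Kerr aside as a harder problem. In Kerr the question has been treated by following rays numerically and perturbatively, because the boundary of the past of a point of $\scri$ is the event horizon of a merger with infinite mass ratio \cite{EMZ}. Gadioux, Hennigar and Reall \cite{GHR} found that the rays of \cite{EMZ} had been terminated at the wrong place, and reported no simple rule for the correct one.

In Sec.2 we determine the causal relation of Kerr--Newman exactly (Theorem 1). In Sec.3 we use it to solve the characteristic problem globally (Theorem 2), and in Sec.4 we extend the Legendre relation past caustics (Theorem 3). In Sec.5 we study the rays and reduce $Z$ to its final form, Eq.(\ref{final}), which also gives the merger horizon. Other asymptotically flat space-times are considered in Sec.6.

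\section{Separated Solutions and the Causal Relation}

Let $M>0$ and $a^2+e^2\le M^2$, and let $r_\pm$ be the zeros of $\Delta=r^2-2Mr+a^2+e^2$. We use outgoing Kerr coordinates $(u,r,\theta,\phi)$ and put $s=1/r$. Our manifold $\M$ is the region $0\le s<1/r_-$. It consists of $\scri=\{s=0\}$, the exterior $0<s<s_+\equiv1/r_+$ and, unless $r_-=r_+$, the white hole with its horizon. Time reversal turns statements about the white hole into statements about the black hole.

Dividing the metric by $r^2+a^2\cos^2\theta$ gives a metric that is smooth on $\M$:
\begin{equation}
\hat g=\alpha\,(f\alpha-2\,ds)-d\theta^2-\gamma^2,\qquad f=s^4\Delta ,
\end{equation}
where the one-forms $\alpha,\gamma$ are defined by
\begin{equation}
du=(1+a^2s^2)\,\alpha+a\sin\theta\,\gamma,\qquad d\phi=as^2\alpha+\frac{\gamma}{\sin\theta}. \label{frame}
\end{equation}
We use the same letters for their values on the tangent to a curve. The curve is future causal exactly when
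\begin{equation}
\alpha\ge0,\qquad f\alpha-2\dot s\ge0,\qquad N\equiv\sqrt{\alpha(f\alpha-2\dot s)}\ \ge\ \nu\equiv\sqrt{\dot\theta^2+\gamma^2}. \label{cone}
\end{equation}
The curves with $u,\theta,\phi$ constant and $s$ decreasing are the principal rays.

\medskip\noindent
{\bf Remark 1.} {\it Causal curves are future directed and locally Lipschitz. Since $\dot s\le f\alpha/2$, the coordinate $s$ cannot increase where $f<0$, and by Gronwall's inequality it cannot reach or leave a zero of $f$ while increasing. Thus a causal curve in $\M$ can ascend in $s$ only within the exterior. Also, $\hat g$ extends to small negative $s$, and no causal curve returns from there. We may therefore use, up to $\scri$, two standard facts \cite{HE}: limits of causal curves are causal, and the ends of a causal curve that is not an unbroken null geodesic can be joined by a timelike curve.}
\medskip

For constants $\xi=(E,J,\kappa)$ define
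\begin{gather}
P=E(1+a^2s^2)-aJs^2,\qquad D=aE\sin\theta-\frac{J}{\sin\theta},\nonumber\\
R=P^2-\kappa^2f,\qquad \Theta=\kappa^2-D^2,\qquad b=\frac{\kappa^2}{P+\sqrt R}.
\end{gather}
Then $Eu-J\phi-\int b\,ds\pm\int\sqrt\Theta\,d\theta$ is Carter's complete integral of Eq.(\ref{eik}) \cite{Carter}, with separation constant $\kappa^2$. Given closed intervals $A$ of $s$ and $B$ of $\theta$, we call $\xi$ {\it admissible} if
\begin{equation}
P>\kappa\sqrt f\ \text{ on }A\cap\{f\ge0\},\qquad |D|<\kappa\ \text{ on }B, \label{adm}
\end{equation}
and $J=0$ whenever $B$ contains a pole. These $\xi$ form a convex cone. For them, $R$, $\Theta$ and $b$ are positive and continuous on $A$ and $B$.

The function $b$ is a root of $fc^2-2Pc+\kappa^2=0$. Where $f>0$, so is $b'=b+2\sqrt R/f$. For either root $c$,
\begin{equation}
P\alpha-c\dot s=\frac{\kappa^2}{2c}\,\alpha+\frac c2\,(f\alpha-2\dot s)\ \ge\ \kappa N. \label{amgm}
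\end{equation}
Write $\dot s_+=\max(\dot s,0)$. From Eq.(\ref{amgm}) and the Cauchy--Schwarz inequality,
\begin{equation}
P\alpha-\kappa N\ge b\dot s+\frac{2\sqrt R}{f}\,\dot s_+,\qquad
D\gamma+\kappa\nu\ge\sqrt\Theta\,|\dot\theta| . \label{two}
\end{equation}
Equality is attained, for unit speeds, by
\begin{equation}
\alpha=\frac b{\sqrt R}\ \ (\dot s=-1),\qquad \alpha=\frac{b'}{\sqrt R}\ \ (\dot s=1),\qquad \gamma=-\frac D{\sqrt\Theta}\ \ (|\dot\theta|=1). \label{opt}
\end{equation}
Now $E\dot u-J\dot\phi=P\alpha+D\gamma$ and $N\ge\nu$. Adding the two inequalities (\ref{two}), we find that every causal curve with $s\in A$ and $\theta\in B$ obeys
\begin{equation}
E\dot u-J\dot\phi\ \ge\ b\dot s+\frac{2\sqrt R}{f}\,\dot s_++\sqrt\Theta\,|\dot\theta| . \label{basic}
\end{equation}

As a first application take $\xi_0=(1,0,\kappa_0)$ with $\kappa_0^2=r_+^2+a^2$. For $r\ge r_+$ we have $\Delta<r^2+a^2$ and $\kappa_0^2\le r^2+a^2$, so $\xi_0$ is admissible for all $A$ and $B$. With $b_0$ the corresponding function $b$, put
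\begin{equation}
T=u-\int_0^sb_0\,ds .
\end{equation}
Then $\dot T=(P\alpha-b_0\dot s)+D\gamma$. By Eq.(\ref{amgm}) the bracket is positive on nonzero causal vectors and is at least $\kappa_0|\gamma|$, while $|D|<\kappa_0$. Hence $T$ has timelike gradient, and it equals $u$ on $\scri$.

Causal curves that start in a compact set $K$ and keep $T\le c$ stay away from $s=1/r_-$. If $r_-<r_+$ this follows from Remark 1. If $r_-=r_+$ it follows from Eq.(\ref{basic}), since $\int\sqrt R\,ds/f$ diverges at $s_+$. These curves therefore lie in a compact set, and they are uniformly Lipschitz when parametrized by $T$. Taking limits of curves, we conclude that
\begin{equation}
J^+\text{ is a closed relation, and }J^+(K)\cap\{T\le c\}\text{ is compact.} \label{cpt}
\end{equation}

Now fix two events $p,q$, and intervals $A\ni s_p,s_q$ and $B\ni\theta_p,\theta_q$. The {\it route} of $A$ is the shortest path from $s_p$ to $s_q$ that covers $A$. It is $s_p\to\max A\to\min A\to s_q$ if $s_q\le s_p$, and $s_p\to\min A\to\max A\to s_q$ otherwise. The route of $B$ is defined in the same way. Let $A^\uparrow$ be the union of the ascending legs of nonzero length, and call $A$ {\it allowed} if $A^\uparrow\subset(0,s_+)$. For allowed $A$ and admissible $\xi$ set
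\begin{equation}
W(\xi)=\int_{s_p}^{s_q}b\,ds+2\int_{A^\uparrow}\frac{\sqrt R}{f}\,ds+\int_{\text{route of }B}\sqrt\Theta\,|d\theta| . \label{W}
\end{equation}

Suppose that a causal curve joins $p$ to $q$, and let $A,B$ be the ranges of $s,\theta$ on it. The curve ascends through all of $A^\uparrow$, so $A$ is allowed. It crosses each level of $\theta$ at least as often as the route does. Integrating Eq.(\ref{basic}) therefore gives
\begin{equation}
E\,(u_q-u_p)-J\,\delta\phi\ \ge\ W(\xi)\qquad\text{for all admissible }\xi, \label{crit}
\end{equation}
where $\delta\phi$ is the total change of azimuth. If the curve meets the axis, then $J=0$ and $\delta\phi$ plays no role.

We now prove the converse. Assume Eq.(\ref{crit}) for an allowed $A$, some $B$, and some $\delta\phi\equiv\phi_q-\phi_p$ modulo $2\pi$. We construct the radial and polar motions separately and then synchronize them.

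A {\it radial plan} follows the route of $A$ with $|\dot s|=1$. On each leg it has a continuous function $\alpha$ obeying the first two inequalities of (\ref{cone}). It may also make finitely many halts of any duration, with $\dot s=0$ and $\alpha=1$, at levels where $f\ge0$. Such plans exist: take $\alpha=0$ when descending and $\alpha=2/f$ when ascending. Put $\sigma=\int N\,d\tau$.

A {\it polar plan} follows the route of $B$ with $|\dot\theta|=1$, while an auxiliary azimuth $\psi$ changes at a rate that is continuous on each leg. It may make finitely many halts, with $\dot\theta=0$ and $\dot\psi=\pm1$. With $\gamma=\dot\psi\sin\theta$, it is a path on the unit sphere of length $\ell=\int\nu\,d\tau$.

Guided by Eq.(\ref{frame}), we assign to a pair of plans the vector
\begin{equation}
y=\int(1+a^2s^2,\ as^2)\,\alpha\,d\tau+\int(a\sin^2\theta,\ 1)\,\dot\psi\,d\tau .
\end{equation}
Let $\K\subset\mathbb R^3$ consist of all $(z,y)$ with $z\ge\ell-\sigma$, as the plans vary. This set is convex. Indeed, two plans can be averaged by averaging $\alpha$ or $\dot\psi$ on each leg and keeping the halts of both, with weighted durations. Under this operation $y$ is affine, $N$ is concave and $\nu$ is convex. Define
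\begin{equation}
h(\xi)=\inf_{\K}\,(\kappa z+Ey_1-Jy_2).
\end{equation}
For admissible $\xi$ this is the infimum of $\int(P\alpha-\kappa N)+\int(D\gamma+\kappa\nu)$. By Eqs.(\ref{two}) and (\ref{opt}), $h(\xi)=W(\xi)$; note that the optimal $\dot\psi=\gamma/\sin\theta$ is continuous even at a pole, because then $J=0$. In particular $W$ is concave.

Consider any $\xi$ with $h(\xi)>-\infty$. Since $z$ and the durations of the halts are unbounded,
\[
\kappa\ge0,\qquad P\ge\kappa\sqrt f\ \text{ on }A\cap\{f\ge0\},\qquad |aE\sin^2\theta-J|\le\kappa\sin\theta\ \text{ on }B.
\]
Hence $\xi+\varepsilon\xi_0$ is admissible for every $\varepsilon>0$, and Eq.(\ref{crit}) gives
\[
(E+\varepsilon)(u_q-u_p)-J\,\delta\phi\ \ge\ h(\xi+\varepsilon\xi_0)\ \ge\ h(\xi)+\varepsilon\,h(\xi_0).
\]
Letting $\varepsilon\to0$, we see that the point $(0,u_q-u_p,\delta\phi)$ lies in every closed half-space containing $\K$. It is therefore a limit of points $(z_i,y_i)\in\K$.

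For each $i$, carry out the radial plan. At the same time advance along the polar path with speed $N$, stopping when either is finished. Let $u$ and $\phi$ evolve by Eq.(\ref{frame}), so that $\dot\phi=as^2\alpha+\dot\psi$. This is a causal curve from $p$, because $\nu\le N$. The unused part of the polar path has length at most $|z_i|$. Omitting it changes the endpoint by at most $|z_i|$ on the sphere and $|az_i|$ in $u$. The endpoints thus converge to $q$, and $q\in J^+(p)$ by (\ref{cpt}). We have proved the following.

\medskip\noindent
{\bf Theorem 1.} {\it Let $p,q\in\M$. Then $q\in J^+(p)$ if and only if Eq.(\ref{crit}) holds for some allowed interval $A\ni s_p,s_q$, some interval $B\ni\theta_p,\theta_q$, and some $\delta\phi\equiv\phi_q-\phi_p$ modulo $2\pi$.}

\medskip\noindent
{\bf Remark 2.} {\it The criterion requires no geodesic to be found, and it holds in the ergoregion as well as outside it. It rests on the concavity of Carter's action in $(E,J,\kappa)$. Optimization over conserved momenta has been used in a related way for sub-Riemannian distances on groups of step two \cite{Gaveau,Li}.}

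\section{Characteristic Data at Null Infinity}

For an event $x=(u,r,\theta,\phi)$ with $s>0$ and a direction $\zeta=(\theta_\infty,\phi_\infty)$, define
\begin{equation}
Z(x,\zeta)=\min\{u':(u',\zeta)\in J^+(x)\cap\scri\}.
\end{equation}
Every generator of $\scri$ can be reached: follow the principal ray to large $r$, move slowly around the sphere, and continue outward. Since $u'\ge T(x)$, the minimum exists by (\ref{cpt}).

The point $(Z,\zeta)$ is not in the open set $I^+(x)$. By Remark 1, every causal curve from $x$ to it is then a ray, which we call a {\it first ray}, and all later points of the generator lie in $I^+(x)$. Thus $Z$ is the earliest sheet of the light cone cut. It is lower semicontinuous because $J^+$ is closed, and upper semicontinuous because $I^+$ is open.

We apply Theorem 1 with $q\in\scri$. The allowed intervals are $A=[0,1/r_0]$, where $r_+<r_0\le r$ if $r>r_+$, and $r_0=r$ otherwise. Admissibility at $s=0$ forces $E>0$, so we set $E=1$ and $J=\lambda$. In terms of $r$, let
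\begin{equation}
\mathcal P=r^2+a^2-a\lambda,\qquad \mathcal R=\mathcal P^2-\kappa^2\Delta,\qquad
\Theta=\kappa^2-\Big(a\sin\theta-\frac\lambda{\sin\theta}\Big)^2 .
\end{equation}
Then Eq.(\ref{crit}) gives
\begin{align}
Z=u+\min_{r_0,B,n}\ \sup_{\lambda,\kappa}\Big\{&\lambda(\phi_\infty-\phi+2\pi n)-\int_r^\infty\frac{\kappa^2\,dr}{\mathcal P+\sqrt{\mathcal R}}\nonumber\\
&+2\int_{r_0}^r\frac{\sqrt{\mathcal R}}\Delta\,dr+\int_{\text{route of }B}\sqrt\Theta\,|d\theta|\Big\}, \label{Z}
\end{align}
where $n\in\mathbb Z$ and the supremum is over admissible $(1,\lambda,\kappa)$. The minimum is attained by the ranges and winding number of any first ray.

Past caustics we need a weak notion of solution. Let $S$ be continuous and nondecreasing along causal curves. We call $S$ a {\it future solution} if every event off $\scri$ is the initial point of a nontrivial causal curve on which $S$ is constant. {\it Past solutions} are defined with final points instead. This is the analogue for functions of Galloway's $C^0$ null hypersurfaces \cite{Gal}.

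A function that is monotone with respect to an open cone is differentiable almost everywhere \cite{CC}, and this applies to $S$ in small charts. Where $dS$ exists, it is nonnegative on the future cone and vanishes on some causal vector. So Eq.(\ref{eik}) holds almost everywhere. Conversely, a $C^1$ solution with future null gradient is a solution of both kinds, since it is constant on the integral curves of its gradient.

Let the data $L(u,\zeta)$ be continuous and strictly increasing in $u$, with $L\to\pm\infty$ as $u\to\pm\infty$. These limits are uniform in $\zeta$, by monotonicity and compactness. We replace the envelope by a minimum:
\begin{equation}
S(x)=\min_{J^+(x)\cap\scri}L=\min_\zeta L(Z(x,\zeta),\zeta). \label{S}
\end{equation}
The first expression is also defined on $\scri$, where it equals $L$. It is attained by (\ref{cpt}), and it is nondecreasing along causal curves. If $q$ is a minimizer for $x$, then $S$ is constant on a first ray from $x$ to $q$.

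Continuity off $\scri$ follows from that of $Z$. At $\scri$, the principal rays give $S(u,r,\theta,\phi)\le L(u,\theta,\phi)$, and (\ref{cpt}) gives lower semicontinuity. Finally $S(x)\ge\min_\zeta L(T(x),\zeta)$, so that
\begin{equation}
T\text{ is bounded above on each set }\{S\le c\}. \label{bc}
\end{equation}
Since $T\to\infty$ at the future horizon, this condition says that no front runs into the black hole.

Let $S'$ be any future solution that equals $L$ on $\scri$ and satisfies (\ref{bc}). Monotonicity gives $S'\le S$. The set $\{y\in J^+(x):S'(y)=S'(x)\}$ is compact by (\ref{cpt}) and (\ref{bc}), so $T$ has a maximum on it at some point $y$. If $y$ were off $\scri$, the curve issuing from $y$ would give a larger $T$. Hence $y\in\scri$ and $S'(x)=L(y)\ge S(x)$.

\medskip\noindent
{\bf Theorem 2.} {\it For such data $L$ there is exactly one future solution on $\M$ that equals $L$ on $\scri$ and satisfies (\ref{bc}). It is given by Eqs.(\ref{S}) and (\ref{Z}).}

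\medskip\noindent
{\bf Remark 3.} {\it The uniqueness argument uses only $J^+(x)$. So $S$ agrees with any classical solution, such as the envelope of \cite{NP}, that has the same data and satisfies (\ref{bc}) on a region containing its own causal future.}

\section{Relation between the Cauchy and Characteristic Data}

Let $t=u+r^*$ be Boyer--Lindquist time, with $r^*$ the tortoise coordinate. The surface $\Sigma=\{t=0\}$ is a Cauchy surface of the exterior. On it $T\to+\infty$ as $r\to r_+$, and $u\to-\infty$ as $r\to\infty$.

Let $S_0$ be continuous on $\Sigma$, with $S_0\to-\infty$ as $r\to\infty$. Then the sets $\{S_0\ge c\}\cap\{T\le c'\}$ are compact. On $J^+(\Sigma)$, which includes $\scri$, we can therefore define
\begin{equation}
\tilde S(x)=\max\{S_0(y):y\in\Sigma\cap J^-(x)\}. \label{fwd}
\end{equation}
This function equals $S_0$ on $\Sigma$ and is nondecreasing. It is constant on any causal curve from a maximizer $y$ to $x$, and it is upper semicontinuous because $J^+$ is closed.

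For lower semicontinuity at $x\notin\Sigma$, take $y^-\in I^-(y)$ close to $y$. A timelike curve from $y^-$ to $x$ crosses $\Sigma$ close to $y$, at a point that lies in the past of all events near $x$. At $x\in\Sigma$, use the principal rays. So $\tilde S$ is a past solution to the future of $\Sigma$.

It is the only one with data $S_0$. Any other, $S'$, satisfies $S'\ge\tilde S$ by monotonicity. For $x$ off $\scri$, the minimum of $t$ on the compact set $\{y\in J^-(x)\cap J^+(\Sigma):S'(y)=S'(x)\}$ must be attained on $\Sigma$. Hence $S'(x)\le\tilde S(x)$, and equality extends to $\scri$ by continuity.

By Eq.(\ref{fwd}), the characteristic data of $\tilde S$ are
\begin{equation}
\tilde L(u,\zeta)=\max\{S_0(y):y\in\Sigma,\ Z(y,\zeta)\le u\}. \label{Lt}
\end{equation}
Newman and Perez encode the Cauchy data in a stationary value $H(\beta,\zeta)$ of $\beta Z-S_0$. We use the infimum, which needs no differentiability:
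\begin{equation}
H(\beta,\zeta)=\inf_{y\in\Sigma}\,[\beta Z(y,\zeta)-S_0(y)],\qquad\beta\ge0 .
\end{equation}
Minimize $\beta u-S_0(y)$ over the pairs $(u,y)$ with $Z(y,\zeta)\le u$, in the two possible orders. The result is
\begin{equation}
H(\beta,\zeta)=\inf_u\,[\beta u-\tilde L(u,\zeta)]. \label{LF}
\end{equation}
Where this infimum is attained and the derivatives exist, it gives the relations of \cite{NP},
\begin{equation}
\tilde L=u\beta-H,\qquad \beta=\partial_u\tilde L,\qquad u=\partial_\beta H .
\end{equation}
If $\tilde L$ is concave in $u$, then Eq.(\ref{LF}) inverts to $\tilde L=\inf_{\beta\ge0}[\beta u-H]$.

Now start instead from characteristic data $L$. Let $S$ be the solution (\ref{S}), and put $S_0=S|_\Sigma$. The principal rays show that $S_0\to-\infty$ at infinity, and monotonicity gives $\tilde L\le L$. Equality at $q\in\scri$ means that $S(y)=L(q)$ for some $y\in\Sigma\cap J^-(q)$. In that case $q\notin I^+(y)$, since otherwise earlier points of its generator would give $S(y)<L(q)$. So $y$ is joined to $q$ by a ray, and $S$ is constant on it. The converse is immediate.

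\medskip\noindent
{\bf Theorem 3.} {\it Let $S_0$ be continuous and tend to $-\infty$ at infinity. There is a unique past solution on $J^+(\Sigma)$ with these Cauchy data. Its characteristic data are given by Eq.(\ref{Lt}), and their Legendre--Fenchel transform in $u$ is $H$. If $S_0$ is induced by the future solution with data $L$, then $\tilde L\le L$, with equality at $q$ exactly when some ray from $\Sigma$ to $q$ lies in a level surface of that solution.}

\medskip\noindent
{\bf Remark 4.} {\it In flat space such extremal representations go back to Hopf \cite{Hopf}; for their level-set form see \cite{BJL}.}

\section{Parametric Description of the Wave-Fronts}

Use the affine parameter $\tau$ of $\hat g$, that is, Mino time \cite{Mino}. A ray that crosses $\scri$ can be normalized to $E=1$, and it obeys \cite{Carter}
\begin{equation}
\dot r^2=\mathcal R,\qquad\dot\theta^2=\Theta,\qquad f\alpha=P+\dot s,\qquad\gamma=-D. \label{ray}
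\end{equation}
By Eq.(\ref{frame}), each of $\dot u$ and $\dot\phi$ is a function of the radial motion plus a function of $\sin\theta$.

Suppose that $L$ is smooth, with $\partial_uL>0$. A ray of the front $S=c$ meets the cut $L=c$ normally, since no point of the cut lies in the timelike future of the front. Its constants are therefore
\begin{equation}
\lambda=-\frac{\partial_\phi L}{\partial_uL},\qquad \dot\theta\big|_{\scri}=-\frac{\partial_\theta L}{\partial_uL},\qquad\kappa^2=(\dot\theta^2+D^2)\big|_{\scri}.
\end{equation}
Equations (\ref{ray}) then parametrize the front, and Eq.(\ref{S}) decides where each ray leaves it.

We next show that a first ray has at most one polar turning point in its interior. Put $\mu=\cos\theta$ and $Q=\kappa^2-(a-\lambda)^2$. Then
\begin{equation}
\dot\mu^2=\Pi(\mu^2),\qquad \Pi(w)=Q+[2a(a-\lambda)-\kappa^2]\,w-a^2w^2,\qquad\Pi(1)=-\lambda^2 .
\end{equation}
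A turning point means a zero of $\dot\mu$, so a passage through the axis counts as one. We may assume that $\mu$ is not constant. There are three cases.

{\it Case $Q>0$.} The concave function $\Pi$ has one positive zero, which is simple. So $\mu$ oscillates symmetrically, with $\mu(\tau+\tau_*)=-\mu(\tau)$, where $\tau_*$ is the time between turning points. Suppose that the ray lasts longer than $\tau_*$. Choose an interior interval $[\tau_0,\tau_0+\tau_*]$ with $\dot\mu(\tau_0)\neq0$. On it, keep the radial motion and replace $\mu(\tau)$ by $-\mu(2\tau_0+\tau_*-\tau)$.

This preserves the end values of $\mu$ and the integral of every function of $\sin\theta$. If $\lambda=0$, it also preserves the single passage through the axis. The new segment thus has the same endpoints as the old one, but $\dot\mu(\tau_0)$ is reversed. We obtain a broken causal curve with the same ends as the ray, which is impossible for a first ray. Hence a first ray lasts at most $\tau_*$. This pairing of rays was observed in \cite{EMZ} and explained in \cite{GHR}.

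{\it Case $Q=0$.} Here $\mu=0$ is an equilibrium, which the ray cannot reach. Turning is possible only at the nonzero root of $\Pi$, which is a maximum of $|\mu|$. It therefore occurs at most once.

{\it Case $Q<0$.} Then $a\ne0$ and $\Pi=a^2(w_+-w)(w-w_-)$ with $0<w_-<w_+$. The substitution $\mu^2=w_+\sin^2\chi+w_-\cos^2\chi$ shows that the time between turning points is
\begin{equation}
\tau_*=\frac1{|a|}\int_0^{\pi/2}\frac{d\chi}{\sqrt{w_+\sin^2\chi+w_-\cos^2\chi}}. \label{tau}
\end{equation}
On the other hand, $2Mr-e^2\ge r_-^2+a^2\ge0$ for $r\ge r_-$, so
\[
\mathcal R=-a^2\Pi(-r^2/a^2)+\kappa^2(2Mr-e^2)\ \ge\ (r^2+a^2w_+)(r^2+a^2w_-).
\]
Thus $r$ is monotone, and the ray lasts less than
\[
\int_0^\infty\frac{dr}{\sqrt{(r^2+a^2w_+)(r^2+a^2w_-)}} .
\]
The substitution $r=|a|\sqrt{w_+}\tan\chi$ turns this integral into Eq.(\ref{tau}). Again there is at most one turning point.

The polar range of a first ray is therefore the smallest interval $B$ containing $\theta$, $\theta_\infty$ and one further value $\theta_0$. Since first rays attain the minimum in Eq.(\ref{Z}), only such intervals are needed.

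\medskip\noindent
{\bf Theorem 4.} {\it For every event of $\M$ off $\scri$ and every direction $\zeta$,}
\begin{align}
Z=u+\min_{r_0,\theta_0,n}\ \sup_{\lambda,\kappa}\Big\{&\lambda(\phi_\infty-\phi+2\pi n)-\int_r^\infty\frac{\kappa^2\,dr}{\mathcal P+\sqrt{\mathcal R}}+2\int_{r_0}^r\frac{\sqrt{\mathcal R}}\Delta\,dr\nonumber\\
&+\Big|\int_\theta^{\theta_0}\sqrt\Theta\,d\theta\Big|+\Big|\int_{\theta_0}^{\theta_\infty}\sqrt\Theta\,d\theta\Big|\Big\}. \label{final}
\end{align}
{\it Here $n\in\mathbb Z$, $\theta_0\in[0,\pi]$, and $r_+<r_0\le r$ (with $r_0=r$ if $r\le r_+$). The supremum is that of a concave function over the convex set defined by $\mathcal P>\kappa\sqrt\Delta$ on $[\max(r_0,r_+),\infty)$ and $|D|<\kappa$ on $B$, with $\lambda=0$ if $B$ contains a pole.}
\medskip

The causal past of $(u_1,\zeta)\in\scri$ is, off $\scri$, the set $\{Z(\cdot,\zeta)\le u_1\}$. Since $Z-u$ is continuous and independent of $u$, its boundary is the graph $Z(\cdot,\zeta)=u_1$. Equation (\ref{final}) thus gives the merger horizon of \cite{EMZ,GHR} exactly, for every spin and orientation, with the creases included. A point on a ray to $(u_1,\zeta)$ belongs to this horizon if and only if the right side of Eq.(\ref{final}) equals $u_1$.

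\medskip\noindent
{\bf Remark 5.} {\it As a check, set $M=a=e=0$, and let $x$ and $\zeta$ lie on one meridian, an angle $\chi<\pi/2$ apart. With $r_0=r$, $\theta_0=\theta$ and $\lambda=0$, the braces equal $r-\sqrt{r^2-\kappa^2}-\kappa\arcsin(\kappa/r)+\kappa\chi$. The maximum is at $\kappa=r\sin\chi$, and it gives the plane wave $t-r\cos\chi$.}

\section{Other Asymptotically Flat Space-Times}

Separability was needed only to compute $Z$. Let $\M$ be any space-time together with a null future boundary $\scri\simeq\mathbb R\times S^2$, across which the conformal metric extends smoothly. Assume that every $J^+(x)$ meets $\scri$. Assume also that there is a smooth time function $T$ with timelike gradient, ranging over $\mathbb R$ on each generator, for which (\ref{cpt}) holds. Use $u=T$ on $\scri$, and put $Z=+\infty$ for generators that $x$ does not reach.

Then Eq.(\ref{S}) again defines the unique future solution with data $L$ that satisfies (\ref{bc}). Uniqueness and lower semicontinuity follow from (\ref{cpt}) as in Sec.3. Upper semicontinuity off $\scri$ holds because the points later than a minimizer, on its generator, lie in $I^+(x)$. At $\scri$, the principal rays are replaced by the integral curves of a timelike vector field.

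With the same replacement, Eqs.(\ref{fwd})--(\ref{LF}) hold for any smooth spacelike Cauchy surface of $\M\setminus\scri$ and any continuous $S_0$ for which the sets $\{S_0\ge c\}\cap\{T\le c'\}$ are compact. No smooth complete integral is required, and trapped rays are permitted.

\section{Conclusion}

The construction of \cite{NP} has been made global and explicit for rotating, charged black holes. The main step is the exact causal criterion, Eq.(\ref{crit}). It leads to formula (\ref{final}) for the first arrival time, and from there to the solution (\ref{S}) and the Legendre--Fenchel relation (\ref{LF}), all valid past caustics and creases.

The outer minimization in Eq.(\ref{final}) is not a convex problem, and we have not classified its minimizers. In particular, we have not proved that the crease set of the merger horizon is a single strip without corners, as the computations of \cite{GHR} indicate.

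\begin{thebibliography}{99}
\bibitem{NP} E.T. Newman and A. Perez, \textit{Characteristic Surface Data for the Eikonal Equation}, arXiv:gr-qc/9809016.
\bibitem{FNS} S. Frittelli, E.T. Newman and G. Silva-Ortigoza, J. Math. Phys. \textbf{40}, 1041 (1999).
\bibitem{RB} K.P. Rauch and R.D. Blandford, Astrophys. J. \textbf{421}, 46 (1994).
\bibitem{Carter} B. Carter, Phys. Rev. \textbf{174}, 1559 (1968).
\bibitem{PI} F. Pretorius and W. Israel, Class. Quantum Grav. \textbf{15}, 2289 (1998).
\bibitem{AM} M.A. Arga\~naraz and O.M. Moreschi, Phys. Rev. D \textbf{104}, 024049 (2021).
\bibitem{JKN} P.S. Joshi, C.N. Kozameh and E.T. Newman, J. Math. Phys. \textbf{24}, 2490 (1983).
\bibitem{HR} S. He and D. Rideout, \textit{A Causal Set Black Hole}, arXiv:0811.4235.
\bibitem{EMZ} R. Emparan, M. Mart\'{\i}nez and M. Zilh\~ao, \textit{Black hole fusion in the extreme mass ratio limit}, arXiv:1708.08868.
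\bibitem{GHR} M. Gadioux, R.A. Hennigar and H.S. Reall, \textit{Evolution of creases on the event horizon of a black hole merger}, arXiv:2407.07962.
\bibitem{HE} S.W. Hawking and G.F.R. Ellis, \textit{The Large Scale Structure of Space-Time}, Cambridge University Press (1973), Proposition 4.5.10 and Lemma 6.2.1.
\bibitem{Gaveau} B. Gaveau, Acta Math. \textbf{139}, 95 (1977).
\bibitem{Li} H.-Q. Li, \textit{The Carnot--Carath\'eodory distance on 2-step groups}, preprint (2021).
\bibitem{Gal} G.J. Galloway, \textit{Maximum Principles for Null Hypersurfaces and Null Splitting Theorems}, arXiv:math/9909158.
\bibitem{CC} Y. Chabrillac and J.-P. Crouzeix, Math. Programming Study \textbf{30}, 1 (1987).
\bibitem{Hopf} E. Hopf, J. Math. Mech. \textbf{14}, 951 (1965).
\bibitem{BJL} E.N. Barron, R. Jensen and W. Liu, J. Differential Equations \textbf{126}, 48 (1996).
\bibitem{Mino} Y. Mino, Phys. Rev. D \textbf{67}, 084027 (2003).
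\end{thebibliography}

\end{document}
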